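# THE HOMOLOGY OF ITERATED LOOP SPACES OF STUNTED PROJECTIVE SPACES

Claude

*Autonomous unpublished manuscript*

## Introduction

The cobar construction of J.F. Adams [1] reduces the homology of a loop space to algebra. For an iterated loop space $\Omega^mX$ a complete answer is known when $X$ is an $m$-fold suspension. It was found by T. Kudo and S. Araki [2] for spheres modulo 2, and by F. Cohen [3] in general.

For an arbitrary $m$-connected space, V.A. Smirnov [4] constructed a spectral sequence converging to $H_*(\Omega^mX;\mathbb F_p)$. He described its first term, and a differential $d_\varphi$ determined by the coproduct and the Steenrod operations of $X$.

S. Ahearn and N. Kuhn [5] studied the spectral sequence with the same first term that comes from the Goodwillie tower. For infinite loop spaces and $p=2$, N. Kuhn and J. McCarty [6] found the differentials forced by the Steenrod operations, and gave examples having further ones. Over the rationals, A. Berglund [7] calculated the homology of iterated loop spaces of Koszul spaces.

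The main application in [4] concerns the spaces
$$X_n=KP^\infty/KP^{n-1},\qquad K=\mathbb R\text{ or }\mathbb C,\qquad d=\dim_{\mathbb R}K .$$
Theorems 6–8 of [4] assert that for all $m<dn$ there are no differentials after $d_\varphi$. The resulting complex is evaluated there in a few cases. F. Cohen and R. Levi [8] obtained loop space splittings of the real spaces $X_2,X_3,X_4$ and low-dimensional calculations.

The purpose of this paper is to replace that complex by a closed formula, to find the exact range of the formula, and to decide whether the asserted degeneration holds in general.

We begin with a bound for the homology of $\Omega^mX$, valid for every $m$-connected space, and determine when it is attained (Theorems 1, 2).

For $X_n$ the bound is the homology of
$$\Pi_{m,n}=\Omega^{m-1}S^{dn-1}\times\Omega^m\bigl(S^{d(n+1)}\vee S^{d(n+2)}\vee\dots\vee S^{d(2n-1)}\bigr).$$
We prove that the algebras $H_*(\Omega^mX_n)$ and $H_*(\Pi_{m,n})$ are isomorphic if and only if
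$$\binom ni\equiv0\pmod p\qquad\text{whenever}\qquad n-\frac md<i\le\frac{n-1}{p-1}\tag{$*$}$$
(Theorem 3). For odd $p$ this covers every $n$ and all $m\le2n(p-2)/(p-1)$. For $n=cp^e$ with $c<p$ it covers all $m<dn$. We also complete the calculation for double loop spaces (Theorem 4).

Next, for all $n\ge3$ and all $m<dn$, we find the asymptotics of the Betti numbers up to a constant factor (Theorem 5).

Finally we show that the degeneration asserted in [4] fails in all three cases: real, complex modulo 2, and complex modulo an odd prime. One counterexample is $\Omega^7(\mathbb RP^\infty/\mathbb RP^{10})$ (Theorem 6). Moreover, the homology of the spaces $\Omega^mX_n$ contains, in the limit, the stable homotopy groups of spheres (Theorem 7). From this we obtain differentials that primary operations do not predict (Theorem 8).

When $(*)$ fails and $m>2$, we do not determine the individual Betti numbers.

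## §1. Hopf algebras and the cobar spectral sequence

Fix a prime $p$. Coefficients are $\mathbb F_p$, and spaces are of finite type. We write $P(B)$ for the Poincaré series of $B$, and $\sigma$ for the suspension in homology or cohomology. For $p=2$, "free commutative" means polynomial.

Put
$$f_k=\frac{1-t^{pk}}{1-t^k},\qquad \Phi f_k=\frac{1+t^{k-1}}{1-t^{pk-2}}\qquad\text{if $p=2$ or $k$ is even,}$$
$$f_k=1+t^k,\qquad \Phi f_k=\frac1{1-t^{k-1}}\qquad\text{if $p$ and $k$ are odd.}$$
An integral power series $F$ with constant term 1 is uniquely a product $\prod_{k\ge1}f_k^{c_k(F)}$. If $c_1(F)=0$, define $\Phi F=\prod(\Phi f_k)^{c_k(F)}$. We abbreviate $c_k(P(B))$ to $c_k(B)$.

Write $F\preceq G$ if $0\le c_k(F)\le c_k(G)$ for all $k$. This implies the inequality of coefficients. We have $1/(1-t^l)=\prod_{i\ge0}f_{p^il}$ when $p=2$ or $l$ is even. So each $\Phi f_k$ is a nonempty product of series $f_l$, and $\Phi$ preserves both $\preceq$ and strict inequality.

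We recall three facts about connected Hopf algebras [9]. A commutative one is, as an algebra, a tensor product of monogenic algebras (Borel's theorem). A cocommutative one is primitively generated exactly when $p$-th powers vanish in the augmentation ideal of its dual; it is then the restricted enveloping algebra of its primitives, and $c_k$ is the dimension of the space of primitives of degree $k$. A Hopf algebra is free over any Hopf subalgebra.

For simply connected $B$, the cobar spectral sequence is a spectral sequence of Hopf algebras [10]
$$E^2=\operatorname{Ext}_{H^*(B)}(\mathbb F_p,\mathbb F_p)\Longrightarrow H_*(\Omega B).$$
We call the Ext-degree the *weight*; $d^r$ raises it by $r$. The weight one part of $E^2$ consists of the primitives of $H_*(B)$, and that of $E^\infty$ is the image of $\sigma$. The analysis below follows standard lines [10], [11].

**Theorem 1.** *Let $B$ be a simply connected loop space. Then $P(\Omega B)\preceq\Phi P(B)$. Equality holds if and only if $p$-th powers vanish in $\widetilde H^*(B)$ and $E^2=E^\infty$. In that case $H_*(\Omega B)$ is free commutative, and $\sigma$ maps it onto the primitives of $H_*(B)$. In every case*
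$$|c_k(\Omega B)-c_{k+1}(B)|\le2\sum_{i\le k/2+1}c_i(B).\tag1$$

*Proof.* By Borel's theorem, $E^2$ is a tensor product with one factor for each generator $y$ of $H^*(B)$. Let $\dim y=l$. If $y^2=0$, the factor is polynomial on a class of weight 1 and dimension $l-1$. Otherwise $y$ has height $p^e>2$. The factor is then exterior on such a class, tensored, if $e<\infty$, with a polynomial algebra on a class of weight 2 and dimension $p^el-2$. All these classes are primitive.

If $p$ and $l$ are odd, the factor has series $\Phi f_l$. In the other cases its series and the contribution of $y$ to $\Phi P(B)$ are respectively
$$\frac{1+t^{l-1}}{1-t^{p^el-2}}\qquad\text{and}\qquad\prod_{0\le i<e}\frac{1+t^{p^il-1}}{1-t^{p^{i+1}l-2}},$$
where the first denominator is omitted for $e=\infty$. Thus $P(E^2)\preceq\Phi P(B)$, with equality exactly when $p$-th powers vanish.

We claim that $E^r$ is commutative and primitively generated, that its odd-dimensional primitives have weight 1, and that the $p$-th power map is injective on its primitives of weight at least $r$. This is clear for $r=2$.

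Assume it for $r$. Since $d^r$ preserves primitives, it kills the even-dimensional ones and maps the odd-dimensional ones onto a space $I$ of primitives of weight $r+1$. The subalgebra generated by $I$ is polynomial on a basis of $I$, and the algebra $A$ generated by the even-dimensional primitives is free over it.

Now $E^r$ is a free $A$-module on the square-free monomials in a basis of the odd-dimensional primitives, and $d^r$ is the Koszul differential. Hence $E^{r+1}$ is the algebra generated by the primitive cycles, modulo the ideal $(I)$. Its primitives are the primitive cycles modulo the span $J$ of $I$ and its iterated $p$-th powers.

If a primitive $v$ has weight at least $r+1$ and $v^p\in J$, then by weight $v^p$ is the $p$-th power of an element of $J$. So $v\in J$, and the claim follows.

Thus $P(\Omega B)=P(E^\infty)\preceq P(E^2)$, with equality only if $E^2=E^\infty$. When both inequalities are equalities, the commutative algebra $H_*(\Omega B)$ has a free commutative associated graded algebra, and so is free commutative. All of weight one survives, which gives the assertion about $\sigma$.

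Let $s$ denote the sum in (1). The number of weight one primitives of $E^2$ in dimension $k$ is the number of generators $y$ of dimension $k+1$. It lies between $c_{k+1}(B)-s$ and $c_{k+1}(B)$. In each of the dimensions $k$ and $k-1$ there are at most $s$ independent primitives of higher weight, since each $y$ contributes at most one, and only if $\dim y\le k/2+1$. A primitive of weight one can disappear only by mapping to one of higher weight. This proves (1). ∎

The definition of $\Phi$ shows directly that the estimate (1) also holds for $c_k(\Phi F)-c_{k+1}(F)$, whenever all $c_i(F)\ge0$.

## §2. A bound for the homology of iterated loop spaces

Consider first $Y=\Sigma^mZ$ with $Z$ connected. We check that
$$P(\Omega^{j+1}Y)=\Phi P(\Omega^jY),\qquad1\le j<m.\tag2$$
By [3] both sides depend only on $P(Z)$, so we may take $Y$ to be a wedge of spheres. By Hilton's theorem, and Serre's splitting of $\Omega S^{2k}$ at odd primes, it suffices to treat $Y=S^q$ and $0\le j\le q-2$, with $q$ odd if $p$ is odd. The case $j=0$ is immediate.

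For $p=2$, the algebra $H_*(\Omega^jS^q)$ is polynomial on the classes $Q_{i_1}\cdots Q_{i_s}\iota$ with $s\ge0$ and $1\le i_1\le\dots\le i_s<j$ [2]. The numbers $c_k$ count these generators and their iterated squares, which are obtained by allowing $i_1\ge0$. Raising all indices by one and desuspending $\iota$ lowers dimensions by one and gives the generators of $H_*(\Omega^{j+1}S^q)$. This is (2).

For odd $p$ the free generators are [3]
$$\beta^{\epsilon_1}Q_{i_1}\cdots\beta^{\epsilon_s}Q_{i_s}\iota,\qquad1\le i_1,\quad i_l\le i_{l+1}-\epsilon_{l+1},\quad i_s<j.$$
Here $Q_iy$ is defined for $i\equiv\dim y\pmod2$ and has dimension $p\dim y+(p-1)i$.

The numbers $c_k$ count the generators and the iterated $p$-th powers $Q_0\cdots Q_0y$ of the even-dimensional ones. Raising indices as before gives exactly those generators of $H_*(\Omega^{j+1}S^q)$ that do not begin with $\beta Q_1$. The others are the $\beta Q_1y$, where $y$ is one of the former and has odd dimension $k-1$. Since $\beta Q_1y$ has dimension $pk-2$, we again obtain (2).

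**Theorem 2.** *Let $X$ be $m$-connected, $m\ge2$. Then*
$$P(\Omega^mX)\preceq\Phi^{m-1}P(\Omega X).$$
*Equality holds if and only if the algebra $H_*(\Omega X)$ is generated by the image of $\sigma^{m-1}\colon H_*(\Omega^mX)\to H_*(\Omega X)$. In that case $H_*(\Omega^mX)$ is free commutative, and so is determined as an algebra by $P(\Omega X)$.*

*Proof.* Apply Theorem 1 to $\Omega^jX$ for $1\le j<m$. This gives the inequality, and shows that equality holds only if it holds at each step.

Suppose equality holds. Then $H_*(\Omega^mX)$ is free commutative. For $j<m$ the algebra $H_*(\Omega^jX)$ is primitively generated, and its primitives are suspensions. As $\sigma$ kills products, it maps the primitives of $H_*(\Omega^{j+1}X)$ onto those of $H_*(\Omega^jX)$ when $j+1<m$. So the image of $\sigma^{m-1}$ contains all primitives of $H_*(\Omega X)$, and these generate.

Conversely, suppose that this image generates. Let $Y=\Sigma^m\Omega^mX\to X$ be the evaluation. Then $H_*(\Omega Y)\to H_*(\Omega X)$ is onto.

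Assume that $H_*(\Omega^jY)\to H_*(\Omega^jX)$ is onto for some $j<m$. By (2) and Theorem 1 the source is primitively generated. Hence so is the target, and the map is onto on primitives. Dually, $H^*(\Omega^jX)\to H^*(\Omega^jY)$ is injective on indecomposables.

Both cohomology algebras have trivial $p$-th powers. Each is therefore the tensor product of the exterior algebras and truncated algebras of height $p$ on any lift of a basis of indecomposables. So $H^*(\Omega^jX)$ is a tensor factor of $H^*(\Omega^jY)$, and the map of cobar spectral sequences is onto on $E^2$.

The spectral sequence for $\Omega^jY$ collapses, by (2) and Theorem 1. Hence the one for $\Omega^jX$ collapses, and $H_*(\Omega^{j+1}Y)\to H_*(\Omega^{j+1}X)$ is onto. By induction, equality holds at every step. ∎

Suppose in particular that $\operatorname{Ext}_{H^*(X)}(\mathbb F_p,\mathbb F_p)$ is generated in weight one, and that all primitives of $H_*(X)$ are in the image of $\sigma^m$. Then the cobar spectral sequence of $X$ collapses and Theorem 2 applies. So the algebra $H_*(\Omega^mX)$ is determined by the ring $H^*(X)$. This is an analogue in characteristic $p$ of the rational calculation in [7].

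## §3. The homology of iterated loop spaces of the stunted projective spaces

From now on $n\ge2$, and $p=2$ in the real case. Let $L$ be the Hopf line bundle. The space $X_n^N=KP^N/KP^{n-1}$ is the Thom space of $nL$ over $KP^{N-n}$.

The classes $x^j$, $j\ge n$, form a basis of $\widetilde H^*(X_n)$; let $e_j$ be the dual basis. For $p=2$ put $\mathcal P^i=Sq^{di}$. In all cases
$$\mathcal P^ix^j=\binom jix^{j+(p-1)i},$$
and $\mathcal P^i$ vanishes on classes of dimension less than $di$ in any space.

We first need $H_*(\Omega X_n)$, which is described in [4]. Here is a short derivation.

Let $A=H^*(X_n)$, with augmentation ideal $\mathfrak m=x^n\mathbb F_p[x]$. The minimal cover $A^n\to\mathfrak m$ sends the basis element $\epsilon_i$ to $x^{n+i}$, $0\le i<n$. Its kernel is
$$\bigoplus_{i=1}^{n-1}\mathfrak m\cdot(x\epsilon_{i-1}-\epsilon_i),$$
a sum of shifted copies of $\mathfrak m$. Iteration gives the minimal resolution of $\mathbb F_p$.

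The generators $x^{n+l}(x\epsilon_{i-1}-\epsilon_i)$, $0\le l<n$, are independent modulo $\mathfrak m^2A^n$, as one sees from the largest $i$ occurring in a relation. Dually, each product $\operatorname{Ext}^1\otimes\operatorname{Ext}^s\to\operatorname{Ext}^{s+1}$ is onto.

The generators in $\operatorname{Ext}^1$ are permanent cycles, since weight 3 begins in dimension $3(dn-1)$. Thus $H_*(\Omega X_n)$ is generated by classes $u_n,\dots,u_{2n-1}$ with $\sigma u_j=e_j$. Its weight filtration is the filtration by powers of the augmentation ideal. Counting the resolution gives
$$P(\Omega X_n)=\frac{1+t^{dn-1}}{1-\sum_{j=n+1}^{2n-1}t^{dj-1}}=P(\Pi_{1,n}).\tag3$$
By the calculation for spheres in §2, $\Phi^{m-1}P(\Omega X_n)=P(\Pi_{m,n})$ for $m<dn$.

**Theorem 3.** *Let $2\le m<dn$. Then $P(\Omega^mX_n)\preceq P(\Pi_{m,n})$, and the following are equivalent.*

*(a) $P(\Omega^mX_n)=P(\Pi_{m,n})$.*

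*(b) $H_*(\Omega^mX_n)\cong H_*(\Pi_{m,n})$ as graded algebras.*

*(c) The classes $e_n,\dots,e_{2n-1}$ lie in the image of $\sigma^m$.*

*(d) Condition $(*)$ holds.*

*Proof.* The algebra $H_*(\Pi_{m,n})$ is free commutative, and $\sigma$ identifies the indecomposables of $H_*(\Omega X_n)$ with the span of $e_n,\dots,e_{2n-1}$. So the inequality and the equivalence of (a), (b), (c) follow from Theorem 2.

Assume (c), and let $i$ be as in $(*)$. Then $\sigma^m(x^{n+(p-1)i})\ne0$. On the other hand,
$$\binom ni\sigma^m(x^{n+(p-1)i})=\mathcal P^i\sigma^m(x^n)=0,$$
because $di>dn-m$. This gives (d).

Assume (d), and put $k=\lfloor n-m/d\rfloor$. We shall construct a finite complex $E$, a map $E\to KP^{n-1}$ that is onto in homology, and a $K$-vector bundle $\eta$ of rank $k$ on $E$, such that the Thom spectra satisfy
$$E^{nL}\simeq\Sigma^{d(n-k)}E^\eta\qquad\text{at }p.\tag4$$

*The real case.* Let $E$ be the space of orthonormal $m$-frames in $nL$ over $\mathbb RP^{n-1}$, and let $\eta$ be the orthogonal complement of the frame. Then (4) is clear.

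The cohomology of the fibre has a simple system of generators transgressing to the classes $w_i(nL)=\binom nix^i$, $k<i\le n$. These vanish, by $(*)$ and the relation $x^n=0$. So the generators extend over $E$, and $H^*(\mathbb RP^{n-1})$ injects into $H^*(E)$ by the Leray–Hirsch theorem. This argument comes from the calculation of the cohomology of projective Stiefel manifolds [12].

*The complex case.* Let $B=\mathbb CP^{n-1}\times(\mathbb CP^\infty)^k$. Let $L_1,\dots,L_k$ be the Hopf bundles of the last $k$ factors, with Chern classes $z_1,\dots,z_k$, and put $\eta=L_1\oplus\dots\oplus L_k$. Let $E'\to B$ be the principal $U$-bundle classified by
$$\theta=\sum_{a=1}^{p-1}\bigl(L_1^a+\dots+L_k^a+(n-k)-nL^a\bigr).$$
Modulo $p$, the total Chern class of $\theta$ is
$$\frac{\prod_l(1-z_l^{p-1})}{(1-x^{p-1})^n}=1+\frac{\sum_{i\ge1}(-1)^ig_i}{(1-x^{p-1})^n},\qquad g_i=s_i-\binom nix^{(p-1)i},$$
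where $s_i$ is the $i$-th elementary symmetric function of $z_1^{p-1},\dots,z_k^{p-1}$. For $i>k$ we have $g_i=0$, by $(*)$ and $x^n=0$.

Put $R=\mathbb F_p[x]/(x^n)$. The ring $H^*(B)$ is free over $R[s_1,\dots,s_k]$. Hence $g_1,\dots,g_k$ is a regular sequence, and $H^*(B)/(g_1,\dots,g_k)$ is a nonzero free $R$-module. Modulo the preceding Chern classes, the Chern class of $\theta$ in dimension $2(p-1)i$ is $\pm g_i$, and every other one is zero.

In the Serre spectral sequence of $E'\to B$, the exterior generators of $H^*(U)$ transgress to these Chern classes. By induction, each page is the tensor product of some $H^*(B)/(g_1,\dots,g_i)$ and the exterior algebra on the surviving generators, since the next transgression is either zero or a non-zero-divisor. So the bottom row of $E_\infty$ is $H^*(B)/(g_1,\dots,g_k)$, and $R$ injects into $H^*(E')$. Take for $E$ a sufficiently large finite skeleton of $E'$.

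The bundle $\theta$ is trivial on $E$. For a line bundle $\lambda$, the $a$-th power map $\lambda\to\lambda^a$ has degree $a$ on the fibres. So $J(\lambda^a)=J(\lambda)$ in $J(E)\otimes\mathbb Z_{(p)}$ for $0<a<p$, by Adams' Dold theorem mod $a$ [13]. Therefore $(p-1)J(\eta+(n-k)-nL)=0$ in this group, which gives (4).

In both cases we obtain a $p$-local stable map $\Sigma^{d(n-k)}E^\eta\to X_n$ whose image in homology contains $e_n,\dots,e_{2n-1}$. Since $m\le d(n-k)$ and $m<dn$, its source is the $m$-fold suspension of a connected space. Passing to adjoints, we see that these classes come from $H_*(\Omega^mQX_n)$, where $Q=\Omega^\infty\Sigma^\infty$.

By Freudenthal's theorem, $\Omega^mX_n\to\Omega^mQX_n$ is onto in homology through dimension $2dn-1-m$. This proves (c). ∎

For $p=2$, condition $(*)$ says that $m\le d\cdot2^\nu$, where $2^\nu$ is the largest power of 2 dividing $n$. For odd $p$ and $m\le2n(p-2)/(p-1)$, the interval in $(*)$ is empty. If $n=cp^e$ with $c<p$, then $(*)$ holds for every $m<dn$, by Lucas' theorem.

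For example, with $\mathbb F_3$ coefficients,
$$H_*(\Omega^4(\mathbb CP^\infty/\mathbb CP^2))\cong H_*(\Omega^3S^5)\otimes H_*(\Omega^4(S^8\vee S^{10})).$$
The first free generators have dimensions $2,4,6,9,10,11$, in agreement with the last table of [4].

For $m=2$, Theorem 3 leaves out only the real case with $n$ odd. This case can also be settled.

**Theorem 4.** *For $K=\mathbb R$ and odd $n\ge3$,*
$$P(\Omega^2X_n)=P(\Pi_{2,n})\cdot\frac{1-t^{2n-4}}{1+t^{2n-3}}.$$

*Proof.* Let $B=\Omega X_n$. The dual of the squaring map of $H^*(B)$ is a ring endomorphism of $H_*(B)$. It kills $u_j$ for $j<2n-1$ by dimension, and sends $u_{2n-1}$ to $\binom n{n-1}u_n=u_n$. Also $u_n^2=0$, as it is the cobar differential of $e_{2n}$.

So squaring on $\widetilde H^*(B)$ has rank one. The Borel decomposition has one generator of height 4, in dimension $n-1$, and all the others have height 2. By the description of $E^2$ in §1, the cobar spectral sequence of $B$ has $P(E^2)$ equal to the stated series.

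A first nonzero differential would hit a primitive of weight at least 3. All such primitives have dimension divisible by 4. It therefore suffices to show that every primitive of $H_*(B)$ of dimension $2\bmod4$ lies in the image $I$ of $\sigma$.

Replace $B$ by a topological group. The evaluation $\Sigma\Omega B\to B$ is equivariant for conjugation, so $I$ is stable under the adjoint action of $H_*(B)$. It is closed under squares, since $\sigma Q_1z=(\sigma z)^2$. Thus $I$ is the space of primitives of the normal Hopf subalgebra that it generates.

By Freudenthal's theorem, $I$ contains $u_n,\dots,u_{2n-2}$. The quotient Hopf algebra is therefore generated by $u_{2n-1}$, whose dimension is divisible by 4. So a primitive of dimension $2\bmod4$ maps to zero in the quotient, and lies in $I$. ∎

For $n=3$ the Betti numbers in dimensions $1,\dots,7$ are $1,1,1,1,2,4,5$, as in the table for $\Omega^2(\mathbb RP^\infty/\mathbb RP^2)$ in [4].

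## §4. The growth of the Betti numbers

Let $n\ge3$, and let $\rho\in(0,1)$ be the positive root of
$$\sum_{j=n+1}^{2n-1}t^{dj-1}=1.$$
It is simple. The exponents have no common divisor, so there is no other root with $|t|\le\rho$.

**Theorem 5.** *For all $n\ge3$ and $1\le m<dn$ there is a constant $C>0$ such that*
$$\dim H_k(\Omega^mX_n)\sim C\,k^{\alpha-1}\rho^{-k},\qquad\alpha=\rho^{1-m}.$$
*The ratio $\dim H_k(\Omega^mX_n)/\dim H_k(\Pi_{m,n})$ tends to a limit in $(0,1]$. For $m\ge2$ this limit is 1 if and only if $(*)$ holds.*

*Proof.* We have $\log f_k=t^k+O(|t|^{2k})$ on compact subsets of the unit disc. So if $c_k(F)=O(\rho^{-k})$, then $\log F-\sum c_k(F)t^k$ is holomorphic for $|t|<\sqrt\rho$.

Apply this to (3), using $0\le c_k(\Omega X_n)\le\dim H_k(\Omega X_n)=O(\rho^{-k})$. For some $\tau$ with $\rho<\tau<\sqrt\rho$ we obtain
$$c_k(\Omega X_n)=\rho^{-k}/k+O(\tau^{-k}).$$
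The error in (1) is then $O(\rho^{-k/2})$. By induction on $m$,
$$c_k(\Omega^mX_n)=\frac{\rho^{-(k+m-1)}}{k+m-1}+O(\tau^{-k}).$$
The same formula holds for $\Pi_{m,n}$, by the remark after Theorem 1.

Summing, we find that $\log P(\Omega^mX_n)+t^{1-m}\log(1-t/\rho)$ is holomorphic for $0<|t|<\tau$. Thus $P(\Omega^mX_n)$ extends to the disc $|t|<\tau$ slit along $[\rho,\tau)$. As $t\to\rho$ it is asymptotic to a positive multiple of $(1-t/\rho)^{-\alpha}$. The transfer theorem of [14] converts such a singularity into the stated asymptotics of the coefficients. The same argument applies to $\Pi_{m,n}$.

Put $\delta_k=c_k(\Pi_{m,n})-c_k(\Omega^mX_n)$. These integers are nonnegative and $O(\tau^{-k})$. The ratio of the two constants is the convergent product $\prod f_k(\rho)^{-\delta_k}$. It equals 1 exactly when all $\delta_k$ vanish, so Theorem 3 completes the proof. ∎

## §5. Higher differentials and stable homotopy groups

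We now turn to the spectral sequence of [4]. Its first term is generated by the classes $s^{-m}e_j$, of weight one, under the product, the bracket and the Dyer–Lashof operations.

The differential $d_\varphi$ is a derivation of the bracket. On a generator it has terms coming from the coproduct, and terms coming from those Steenrod operations that violate instability after $m$ desuspensions. For $p=2$ and $j<2n$ it is
$$d_\varphi(s^{-m}e_j)=\sum_i\binom{j-i}iQ_{m-1-d(j-2i)}(s^{-m}e_{j-i}).\tag5$$

We use two formal properties, which also hold in the model of [5]. The edge homomorphism in weight one is $\sigma^m$. The suspension induces a map of spectral sequences which takes generators to generators and brackets to brackets. Our examples do not depend on how $d_\varphi$ is extended over the Dyer–Lashof operations.

**Theorem 6.** *Let $p=2$, $n\equiv3\pmod8$ and $7d\le m<dn$. The class $[s^{-m}e_{2n-1},s^{-m}e_{2n-2}]$ is a cycle for $d_\varphi$, but not a permanent cycle. In particular, there are higher differentials for $\Omega^7(\mathbb RP^\infty/\mathbb RP^{10})$ and $\Omega^{14}(\mathbb CP^\infty/\mathbb CP^{10})$.*

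*Proof.* In (5) we have $j-i\ge n$, so $j-2i\ge1$. Only operations $Q_l$ with $l<m-1$ occur, and $[Q_ly,y']=0$ for these [3]. So the class is a cycle.

Suppose it is represented by $z\in H_*(\Omega^mX_n)$. Then $\dim z=d(4n-3)-m-1$, and $\sigma^{m-1}z$ equals the commutator $[u_{2n-1},u_{2n-2}]$ modulo weight 3.

Apply the dual of $\mathcal P^{2n-5}$. It kills $z$, because $2d(2n-5)>\dim z$. It also kills the terms of weight at least 3, since it preserves the filtration and lands in dimension $d(2n+2)-2<3(dn-1)$.

By the Cartan formula, it sends the commutator to
$$\sum_{b+b'=2}\binom{n+b}{2b+1}\binom{n+b'}{2b'+2}[u_{n+b},u_{n+b'}]=[u_{n+2},u_n].$$
In this dimension, the weight two part of the cobar complex has basis $u_nu_{n+2}$, $u_{n+1}^2$, $u_{n+2}u_n$. The only nonzero boundary is their sum. Hence $[u_{n+2},u_n]=u_{n+1}^2\ne0$, a contradiction. ∎

This differential is still detected by Steenrod operations, so one might hope to repair $d_\varphi$ by adding such terms. We show next that this cannot succeed. The idea of combining Lannes' theory with the Hopf invariant one theorem is taken from N. Kuhn [15].

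Let $G=\mathbb Z/2$ or $S^1$, so that $BG=KP^\infty$. Let $V$ be an elementary abelian $p$-group. Below, spectra are $p$-completed and $\operatorname{Hom}$ denotes maps of unstable algebras. We use three known results.

1. For a connected nilpotent space $Z$ of finite type, $[BV,Z_p^\wedge]\to\operatorname{Hom}(H^*Z,H^*BV)$ is a bijection [16].

2. An element of $H^*Z$ which is killed by all maps in $\operatorname{Hom}(H^*Z,H^*BV)$, for all $V$, is nilpotent [17].

3. For a subgroup $H\subset V$ and a homomorphism $\phi\colon H\to G$, let $W_\phi$ be the quotient of $V\times G$ by the graph of $\phi$. Then $V\times G$ is a subgroup of index $[V:H]$ in $W_\phi\times V$. The transfer followed by the projection gives a stable map
$$BW_{\phi+}\wedge BV_+\to B(V\times G)_+\to BG_+ .$$
By the Segal conjecture, in the form proved in [18], the adjoint maps give an equivalence
$$\bigvee_{(H,\phi)}\Sigma^\infty BW_{\phi+}\simeq F(BV_+,\Sigma^\infty BG_+).$$

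**Theorem 7.** *Let $0<m<da$ and $Z=\Omega^mQX_a$. There is an isomorphism of groups*
$$\operatorname{Hom}(H^*Z,H^*BV)\cong\bigoplus_{\phi\ne1}\pi_m^s(BW_{\phi+})\otimes\mathbb Z_p .$$
*For $K=\mathbb R$ and $V=\mathbb Z/2$ this group is $(\pi_m^s\oplus\pi_m^s(\mathbb RP^\infty))\otimes\mathbb Z_2$. If the Hurewicz map $\pi_m^s(BG)\to H_m(BG;\mathbb F_p)$ is zero, then all the classes $\sigma^m(x^j)\in H^*Z$ are nilpotent.*

*Proof.* By the first result, the left side is $\pi_mF(BV_+,\Sigma^\infty X_a)$.

The complex $KP^{a-1}$ is finite. So the third result, for the trivial group in place of $G$, gives
$$F(BV_+,\Sigma^\infty KP^{a-1}_+)\simeq\bigvee_H\Sigma^\infty KP^{a-1}_+\wedge B(V/H)_+ .$$
When $\phi=1$ we have $W_\phi=G\times V/H$, and the map in the third result is the smash product of the identity of $BG_+$ with the map for the trivial group. So the wedge above maps to the summands with $\phi=1$ by the evident inclusions. Taking cofibres gives
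$$F(BV_+,\Sigma^\infty X_a)\simeq\bigvee_H\Sigma^\infty X_a\wedge B(V/H)_+\ \vee\ \bigvee_{\phi\ne1}\Sigma^\infty BW_{\phi+}.$$
The first part is $(da-1)$-connected. This proves the isomorphism.

Consider the stable map $\Sigma^mBV_+\to BG_+\to X_a$ given by $\gamma\in\pi_m^s(BW_{\phi+})$. If $H\ne V$, it is zero in cohomology. Indeed $V\times G$ is a direct factor of $W_\phi\times V$, so restriction is onto in cohomology, and the transfer vanishes.

If $H=V$, then $W_\phi=G$. The map $\Sigma^mBV_+\to BG_+$ sends $b\in H_*(BV)$ to the Pontryagin product of $\phi_*b$ with the Hurewicz image of $\gamma$.

So if the Hurewicz map is zero, every map $H^*Z\to H^*BV$ kills the classes $\sigma^m(x^j)$. They are nilpotent by the second result. ∎

To return to our spaces, fix $N\ge a$. Choose $h>0$ divisible by the order of $J(L)$ over $KP^{N-a}$, and by a power of $p$ greater than $N$. Then $X_{a+h}^{N+h}$ is stably equivalent to $\Sigma^{dh}X_a^N$ [19]. With $n=a+h$ and $m'=m+dh$ we obtain loop maps
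$$\Omega^{m'}X_n\to\Omega^{m'}QX_n\leftarrow\Omega^{m'}QX_n^{N+h}\simeq\Omega^mQX_a^N\to\Omega^mQX_a .\tag6$$
Each of them is $(dN-m)$-connected and compatible with the suspensions.

Take $K=\mathbb R$ and $a=m+1$, and let $N$ grow. We see that the Hopf algebras $H_*(\Omega^{n-1}X_n)$, with their Steenrod operations, determine in the limit the groups $(\pi_m^s\oplus\pi_m^s(\mathbb RP^\infty))\otimes\mathbb Z_2$ for all $m>0$.

**Theorem 8.** *Let $K=\mathbb R$ and $p=2$, or let $K=\mathbb C$ and $p$ be any prime. For every $b\ge1$ there are infinitely many $n$ with the following property. For $m'=d(n-b)$, some primitive class $e_j\in H_*(X_n)$ satisfies all the instability conditions after $m'$ desuspensions, but is not in the image of $\sigma^{m'}$. Thus $s^{-m'}e_j$ is a cycle for $d_\varphi$ and does not survive.*

*Proof.* Put $q=15$ in the real case and $q=2p-1$ in the complex case. Let $m=dq$ and $a=q+b$.

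The Hurewicz map $\pi_m^s(BG)\to H_m(BG;\mathbb F_p)$ is zero. In the real case, a class with nonzero image, composed with the Kahn–Priddy map, would be detected by $Sq^{16}$. This is impossible [20]. In the complex case, integrality of the Chern character of $L$ shows that $x^q$ takes values divisible by $q!$ on stably spherical classes, and $p$ divides $q!$.

For large $k$ put $w_k=\sigma^m(x^{p^k+q})\in H^{dp^k}(\Omega^mQX_a)$. Then
$$w_k^p=\mathcal P^{p^k}w_k=w_{k+1}.$$
By Theorem 7, $w_k=0$ for all large $k$. Fix such a $k$ with $p^k>q+1$, and put $N=p^k+q$. The class $e_N$ does not come from $H_*(\Omega^mQX_a)$.

Choose $h,n,m'$ as in (6). There are infinitely many choices, and $m'=d(n-b)$. The second arrow in (6) is onto in homology in dimension $dN-m$. So if $e_{N+h}$ came from $H_*(\Omega^{m'}X_n)$, then $e_N$ would come from $H_*(\Omega^mQX_a)$. Hence $e_{N+h}$ is not in the image of $\sigma^{m'}$. It is primitive, because $N+h<2n$.

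It remains to check instability. Suppose that $\mathcal P^ix^{l+h}$ is a nonzero multiple of $x^{N+h}$, where $l\ge a$ and $di>d(l+h)-m'$. Since $i\le N$, the choice of $h$ gives $\binom{l+h}i\equiv\binom li\pmod p$. So $r=l-i$ satisfies
$$0\le r<q,\qquad\binom lr\not\equiv0\pmod p,\qquad N+1=p(l+1)-(p-1)(r+1).$$

Let $p^s$ be the exact power of $p$ dividing $r+1$. By Lucas' theorem $p^s$ divides $l+1$. Therefore $N+1\equiv r+1\pmod{p^{s+1}}$.

Now $N+1=p^k+(q+1)$, and $q+1$ has a single nonzero digit in base $p$. This digit must be in position $s$, so $r+1\equiv q+1\pmod{p^{s+1}}$ and $q+1<p^{s+1}$. Hence $r\ge q$, a contradiction.

In the complex case the operations of odd degree vanish on $H^*(X_n)$. So all the instability conditions hold. ∎

Thus the degeneration asserted in each of Theorems 6, 7 and 8 of [4] fails for infinitely many pairs $(m,n)$ in the stated range.
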